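\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Kb{\overline K}
\def\G{\mathcal G}
\def\hh{\hat h}
\def\phi{\varphi}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Algebraic Relations in Grand Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of H. Schmidt, modelled on the Mordell--Lang theorem for groups of finite rank, predicts which subvarieties of $(\P^1)^N$ contain a dense set of points with coordinates in grand orbits of a rational map $\phi$. Suppose $\phi$ is defined over a number field, has no preperiodic critical point, and has inseparable good reduction at one place. We prove the conjecture for curves and arbitrary grand orbits, and for subvarieties of any dimension and a single grand orbit. The hypotheses hold for a positive proportion of the rational maps over $\Q$ of each degree. The proof compares an upper bound for the ramification of the points in question with a lower bound for their Galois orbits.
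\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ be a rational map of degree $d\ge2$ over a number field $K$. The \emph{grand orbit} of $\alpha\in\P^1(\Kb)$ is
$$\G(\alpha)=\{x\in\P^1(\Kb)\mid \phi^m(x)=\phi^n(\alpha)\text{ for some }m,n\ge0\},$$
and the \emph{small orbit} is the subset obtained by requiring $m=n$. A point is \emph{wandering} if it is not preperiodic. We write $\Phi=(\phi,\dots,\phi)$ for the coordinatewise action on any power of $\P^1$. The map $\phi$ is \emph{exceptional} if it is conjugate to $z^{\pm d}$, to a Chebyshev polynomial up to sign, or to a Latt\`es map.

For an exceptional map, a grand orbit comes from a subgroup of finite rank in a torus or an elliptic curve. The algebraic relations among its points are then governed by the Mordell--Lang theorem \cite{McQ}. In 2020, Schmidt obtained a counterpart for polynomials which do not come from a group.

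\begin{thm}[{Schmidt \cite[Th. 1, 2]{Sch}}]\label{schmidt}
Let $\phi$ be a non-exceptional polynomial, let $\alpha\in K$ be wandering, and let $C$ be an irreducible plane curve which is neither horizontal nor vertical. Then $C$ is a component of a curve $\phi^a(x)=\phi^b(y)$ in each of the following cases:
\begin{enumerate}
\item $C$ has infinitely many points with both coordinates in the small orbit of $\alpha$;
\item $C\cap\G(\alpha)^2$ is infinite, and $\phi^n(\alpha)\to\infty$ at a finite place of good reduction which does not divide $d$.
\end{enumerate}
\end{thm}

Following a suggestion of D. Ghioca, he proposed a conjecture for all rational maps \cite[Conj. 1]{Sch}. Call a subvariety of $(\P^1)^N$ \emph{special} if it is an irreducible component of a variety defined by conditions of the two types $x_i=\beta$ and $(x_i,x_j)\in C$, where $\beta$ is a point and $C$ is a $\Phi$-preperiodic curve. For a single non-exceptional map we take the conjecture in the following form.

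\begin{conj}\label{conj}
Suppose $\phi$ is not exceptional and $\alpha_1,\dots,\alpha_N\in\P^1(\Kb)$. If an irreducible subvariety $V\subset(\P^1)^N$ contains a Zariski dense subset $\Sigma$ of $\G(\alpha_1)\times\dots\times\G(\alpha_N)$, then $V$ is special.
\end{conj}

Here and below, the density of $\Sigma$ refers to density in $V$. We say that $\phi$ has \emph{inseparable good reduction} at a place $v$ of residue characteristic $p$ if its reduction has degree $d$ and is a function of $z^p$. Our main result is the following.

\begin{thm}\label{main}
Suppose $\phi$ has no preperiodic critical point and has inseparable good reduction at some finite place. Then Conjecture \ref{conj} is true in each of the following cases:
\begin{enumerate}
\item[(a)] $V$ is a curve;
\item[(b)] $\alpha_1=\dots=\alpha_N$;
\item[(c)] $\Sigma$ has bounded height, as happens for a product of small orbits.
\end{enumerate}
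\end{thm}

No condition is placed on the points $\alpha_i$. The theorem applies, for example, to
$$\phi(z)=\frac{z^d+p}{pz^d+1}\qquad(p\text{ a prime dividing }d),$$
and to a positive proportion of all rational maps over $\Q$ of any given degree (Proposition \ref{proportion}). For these maps the conclusion of Theorem \ref{schmidt} holds for every wandering grand orbit (Corollary \ref{curves}). We do not prove the conjecture for all maps: the place of inseparable reduction is essential to the method.

To our knowledge, the conjecture was not known for the grand orbit, or even the small orbit, of a wandering point of any map other than a polynomial or an exceptional map. Three kinds of subsets of a grand orbit have been treated before. Preperiodic points and backward orbits have small canonical height, and are covered by the Bogomolov-type theorem of Ghioca--Nguyen--Ye \cite{GNY18,GNY19}. Coherent backward orbits of lifts of Frobenius on projective space were studied by J. Xie \cite{Xie}. Forward orbits lie in a fixed number field, and belong to the dynamical Mordell--Lang and orbit intersection problems; see \cite{GTZ,XYZ,Zha,Orb}. The remaining points have neither small height nor bounded degree. Schmidt reaches them through the B\"ottcher coordinate at a place where $\alpha$ escapes, which turns a small orbit into a coset of a group of roots of unity. The maps in Theorem \ref{main} have no such coordinate.

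We use wild ramification instead. Call an irreducible hypersurface in $(\P^1)^N$, with $N\ge2$, \emph{nondegenerate} if its equation involves all $N$ variables.

\begin{thm}\label{ram}
Suppose $\phi$ has no preperiodic critical point and has inseparable good reduction at $v$. Let $V$ be a nondegenerate hypersurface over $K$ which is not a preperiodic curve. Then there are a constant $B$ and a proper closed subset $Z\subset V$, defined over $K$, with the following property. If $x\in(V\setminus Z)(\Kb)$ and some $\Phi^n(x)$ is $K$-rational, then all ramification indices of $K(x)/K$ above $v$ are at most $B$.
\end{thm}

This resembles Coleman's theorem on ramified torsion points \cite{Col}. If $x$ is highly ramified, we find an element of inertia which moves $x$ but fixes $\Phi^k(x)$ for a bounded $k$. It plays the part of the Galois element in Boxall's argument \cite{Box}, which moves a torsion point by a point of bounded order. The difficulty is that one element must serve for all the coordinates at once, and we obtain it from the higher ramification filtration. Ramification in a single tower of preimages has been studied in \cite{AHPW,HJ,BP}.

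To contradict Theorem \ref{ram}, we show that whole fibres of $\phi^k$ above $\phi^n(\alpha)$ are single Galois orbits when $n$ is large. This is a form of eventual stability \cite{JL} with a moving base point. The use of such irreducibility to spread a local condition from one preimage to a whole fibre appears in Sookdeo \cite[Th. 2.5]{Soo}, where the condition is integrality.

Section \ref{prelim} contains the geometric and $v$-adic preliminaries. Theorems \ref{ram} and \ref{main} are proved in Section \ref{proof}, using two consequences of Faltings' Theorem which are established independently in Section \ref{galois}.

\section{Heights, Preperiodic Curves, and Inseparable Reduction}\label{prelim}

From now on $\phi$ satisfies the hypotheses of Theorem \ref{main}. Exceptional maps are postcritically finite, so $\phi$ is not exceptional. It is enough to prove Theorems \ref{main} and \ref{ram} after a finite extension of $K$, so we assume that the critical points of $\phi$ are $K$-rational.

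\subsection{Heights}
Let $h$ be the Weil height and $\hh$ the canonical height of $\phi$. We use that $\hh=h+O(1)$, that $\hh\circ\phi=d\hh$, and that $\hh$ vanishes exactly at the preperiodic points \cite[\S3.4]{Sil}. The height of a tuple is the sum of the heights of its coordinates.

\begin{thm}[{Ghioca--Nguyen--Ye \cite[Th. 1.1, 2.2]{GNY18}}]\label{gny}
If a nondegenerate hypersurface $V\subset(\P^1)^N$ over $\Kb$ contains a Zariski dense sequence of points with $\hh\to0$, then $N=2$ and $V$ is preperiodic.
\end{thm}

On a nondegenerate hypersurface any $N-1$ coordinates are algebraically independent, and the image of such a hypersurface under $\Phi$ is again nondegenerate. Now let $V\subset(\P^1)^N$ be any irreducible subvariety, and let $I$ be a minimal set of coordinates which are algebraically dependent on $V$. The projection $V_I$ of $V$ to these coordinates is a point if $|I|=1$, and a nondegenerate hypersurface otherwise.

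\begin{lem}\label{reduction}
If every $V_I$ is a point or a preperiodic curve, then $V$ is special.
\end{lem}

\begin{proof}
Choose a transcendence basis among the coordinates of $V$. Each remaining coordinate is either constant or tied to a coordinate in the basis by a nondegenerate preperiodic curve. These conditions define a variety which contains $V$ and is finite over $(\P^1)^{\dim V}$. So $V$ is one of its components.
\end{proof}

\subsection{Preperiodic curves}

\begin{lem}\label{finite}
There are only finitely many nondegenerate preperiodic curves of any given bidegree in $\P^1\times\P^1$.
\end{lem}

\begin{proof}
Otherwise there is a family of distinct irreducible nondegenerate curves $C_\tau$, parametrized by an irreducible variety $T$ of positive dimension, such that $C_\tau$ is preperiodic for a dense set of $\tau$. Take $m>\dim T$, and let $U\subset(\P^1)^{2m}$ be the closure of $\bigcup_\tau C_\tau^m$. It is irreducible of dimension at most $m+\dim T<2m$.

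A point of a nondegenerate preperiodic curve is preperiodic as soon as its first coordinate is. So preperiodic points are dense in $U$. Applying Theorem \ref{gny} to some $U_I$, we find that two of the coordinates are algebraically dependent on $U$. But coordinates from different factors are already independent on $C_\tau^m$. The two coordinates of one factor are also independent, since $\bigcup_\tau C_\tau$ is dense in $\P^1\times\P^1$.
\end{proof}

Let $\delta_k(V)$ be the degree of the finite map $\Phi^k:V\to\Phi^k(V)$. The degree growth of iterated curves has been studied by Saleh--Yap \cite{SY}, who also control backward orbits on curves by the Bogomolov property, and we claim no novelty for the case $N=2$ of the next result.

\begin{prop}\label{degree}
Let $V\subset(\P^1)^N$ be a nondegenerate hypersurface over $\Kb$. If $\delta_k(V)$ is unbounded, then $N=2$ and $V$ is preperiodic.
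\end{prop}

\begin{proof}
Suppose first that $N=2$ and $V$ is not preperiodic. We are free to replace $V$ by a forward image. Let $X_k$ be the normalization of $\Phi^k(V)$, let $W_k:X_0\to X_k$ be the induced map, and let $x,y$ be the coordinate functions on $X_0$. The genus of $X_k$ does not increase, so we may assume it is constant. Since $\deg W_k=\delta_k(V)$ is unbounded, the genus is $0$ or $1$.

We reduce to the case where every $W_k$ is Galois. In genus $1$ this is automatic, so assume the genus is $0$. At a critical point of $W_k$ both $\phi^k\circ x$ and $\phi^k\circ y$ are ramified. Hence either $x$ or $y$ is ramified there, or both take values in the backward orbits of critical points of $\phi$. These backward orbits have only finitely many points of height greater than any given $\varepsilon>0$. By Theorem \ref{gny}, the critical points of all the $W_k$ therefore lie in one finite set $T$.

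Choose $j$ with $\deg W_j\ge|T|$, and let $k\ge j$. If $u$ is a critical point of $X_j\to X_k$, then $W_j^{-1}(u)\subset T$. Three such points would give $W_j$ a total ramification of at least $3\deg W_j-|T|>2\deg W_j-2$. So $X_j\to X_k$ has at most two critical points and is a cyclic cover. We replace $V$ by $\Phi^j(V)$.

Now let $\gamma$ be a deck transformation of some $W_k$. The image of $(x,x\circ\gamma)$ is a nondegenerate curve of bounded bidegree which $\Phi^k$ maps onto the diagonal. By Lemma \ref{finite} there are finitely many possibilities for $x\circ\gamma$, and likewise for $y\circ\gamma$. So there are finitely many $\gamma$, a contradiction.

Let $N\ge3$ and argue by induction. Let $x=(x_1,\dots,x_N)$ be a generic point of $V$, and let $A$ be the algebraic closure of $\Kb(x_N)$ inside an algebraic closure of $\Kb(x)$. The locus $V'$ of $(x_1,\dots,x_{N-1})$ over $A$ is a nondegenerate hypersurface, and $\delta_k(V')=[A(x):A(\Phi^kx)]$.

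We claim that $\delta_k(V')$ is unbounded. Suppose not, and let $x'$ be one of the $\delta_k(V)$ conjugates of $x$ over $\Kb(\Phi^kx)$. An automorphism which fixes this field preserves $A$, so
$$[A(x,x'):A(x)]\le[A(x'):A(\Phi^kx)]=\delta_k(V').$$
Fix $i<N$. The element $x_i'$ is algebraic over $\Kb(x_i)$, and the algebraic closure of $A(x_i)$ in $A(x)$ is a fixed finite extension. So $x_i'$ has bounded degree over $A(x_i)$. It has the same degree over $\Kb(x_i)$, because $x_i$ is transcendental over $A$. Since $\phi^k(x_i)=\phi^k(x_i')$, the locus of $(x_i,x_i')$ is a preperiodic curve whose two projections have this same bounded degree. By Lemma \ref{finite}, $x_i'$ lies in a finite set independent of $k$. The equation of $V$ then gives the same for $x_N'$. This bounds $\delta_k(V)$, and the claim follows.

The hypersurface $V'$ is not defined over $\Kb$, since $x_1,\dots,x_{N-1}$ are independent over $\Kb$. It therefore specializes to infinitely many nondegenerate hypersurfaces $V_\tau$ over $\Kb$, all of the same multidegree. Pushforward of cycles commutes with specialization, so $\delta_k(V')$ divides $\delta_k(V_\tau)$. By induction, all the $V_\tau$ are preperiodic curves. This contradicts Lemma \ref{finite}.
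\end{proof}

\subsection{Inseparable reduction}
Let $v$ be a place of inseparable good reduction, of residue characteristic $p$. Let $E$ be the completion of the maximal unramified extension of $K_v$, and fix an embedding $\Kb\subset\overline E$. We normalize the valuation so that $v(E^*)=\mathbb Z$. The residue field of $E$ is algebraically closed, so all finite extensions of $E$ are totally ramified.

For points $x=[x_0:x_1]$ and $y=[y_0:y_1]$ of $\P^1(\overline E)$, written with integral coordinates of which at least one is a unit, put $\ip xy=v(x_0y_1-x_1y_0)$. The \emph{residue disc} of $x$ is the set of $y$ with $\ip xy>0$. On a residue disc we use $z$ or $1/z$ as the coordinate, so that $\ip xy=v(x-y)$. In these coordinates
\begin{equation}\label{series}
\phi^l(x+z)-\phi^l(x)=\sum_{i\ge1}b_iz^i\qquad(v(z)>0),
\end{equation}
where the $b_i$ are integral elements of $E(x)$. Since the reduction of $\phi^l$ is a function of $z^{p^l}$,
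\begin{equation}\label{insep}
v(b_i)\ge1\quad\text{unless }p^l\mid i.
\end{equation}
The least index $e=e_l(x)$ for which $b_e$ is a unit depends only on the residue disc, and $p^l\le e\le d^l$. The map $\phi^l$ is $e$-to-one on this disc, counting multiplicities. From \eqref{insep} with $l=1$ we get
\begin{equation}\label{contract}
\ip{\phi(x)}{\phi(y)}\ge\ip xy+\min\{\ip xy,1\}.
\end{equation}

Let $c$ be a critical point. If $\phi^r(c)$ lies in the residue disc of $c$, with $r\ge1$ minimal, then by \eqref{contract} the points $\phi^{rj}(c)$ converge to a periodic point. As $c$ is not periodic, there is an $R\ge1$ with $\ip{\phi^j(c)}c<R$ for all $j\ge1$ and all critical points $c$. Put $D_c=\{x\mid\ip xc\ge R\}$. By \eqref{contract},
\begin{equation}\label{once}
\phi^j(D_c)\cap D_c=\emptyset\qquad(j\ge1).
\end{equation}

Factoring the Jacobian of a homogeneous lift of $\phi$ shows that, for $l=1$, we have $v(b_1)=c_0+\sum_c\ip xc$. Here $c_0$ is a constant and the critical points are counted with multiplicity. If $y\ne x$ lies in the residue disc of $x$ and $\phi(x)=\phi(y)$, then \eqref{series} gives $v(b_1)\ge\ip xy$. So there is an $R'\ge R$ such that
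\begin{equation}\label{merge}
x\ne y,\quad\phi(x)=\phi(y),\quad\ip xy\ge R'\quad\Longrightarrow\quad x\in\bigcup_cD_c.
\end{equation}
For $s>0$, use \eqref{contract} to choose an integer $j(s)$ such that $\ip xy\ge s$ implies $\ip{\phi^j(x)}{\phi^j(y)}\ge R'$ for all $j\ge j(s)$.

\begin{lem}\label{few}
Let $S\subset\P^1(\overline E)$ satisfy $\ip xy\ge s>0$ for all $x,y\in S$. If some $\phi^n(S)$ is a single point, then $|S|\le M(s):=d^{\,j(s)+2d-2}$.
\end{lem}

\begin{proof}
If $j\ge j(s)$ and $\phi$ is not injective on $\phi^j(S)$, then \eqref{merge} shows that $\phi^j(S)$ meets some $D_c$, and hence lies in it. By \eqref{once} this happens at most once for each $c$. So the cardinality drops at no more than $j(s)+2d-2$ steps, each time by a factor of at most $d$.
\end{proof}

Each residue disc contains a point $a\in\P^1(E)$. For $x$ in the disc we set
$$w(x)=\min\{\ip xa,1\},$$
which does not depend on $a$. We have $w(x)\ge1/[E(x):E]$ and $w(\phi(x))\ge w(x)$, and $w=1$ on each $D_c$. In the expansion \eqref{series} at $a$, the coefficients before $b_e$ have valuation at least $1$. Therefore
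\begin{equation}\label{w}
w(\phi^l(x))<1\quad\Longrightarrow\quad w(\phi^l(x))=e_l(x)\,w(x).
\end{equation}

Let $\Lambda$ be the set of $x\in\P^1(\overline E)$ with an iterate in $\P^1(E)$. Lemma \ref{few}, applied to the conjugates of $x$ over $E$, gives
\begin{equation}\label{shallow}
x\in\Lambda,\quad w(x)=1\quad\Longrightarrow\quad[E(x):E]\le M(1).
\end{equation}

\section{Proof of Main Theorem}\label{proof}

We first prove Theorem \ref{ram}. Let $F$ be a finite extension of $E$, and let $L/F$ be a finite Galois extension with group $G$ and uniformizer $\varpi$. Put $i(\sigma)=v(\sigma\varpi-\varpi)$. The \emph{ramification groups} $G_\lambda=\{\sigma\mid i(\sigma)\ge\lambda\}$ form a decreasing chain. For $x\in\P^1(L)\setminus\P^1(F)$, let $G(x)$ be the smallest of them which does not fix $x$. We need the following standard fact.

\begin{lem}\label{nearest}
Let $t$ be a uniformizer of $F(x)$. An element of $G(x)$ either fixes $t$ or sends it to one of its nearest conjugates over $F$.
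\end{lem}

\begin{proof}
Let $H$ be the stabilizer of $t$. For $\sigma\notin H$ we have
$$v(\sigma t-t)=\sum_{\tau\in H}i(\sigma\tau)$$
by \cite[IV, \S1, Prop. 3]{Ser}, whose proof does not use that $H$ is normal. Choose $\sigma$ in its coset so that $i(\sigma)$ is maximal. Then $i(\sigma\tau)=\min\{i(\sigma),i(\tau)\}$ for $\tau\in H$, so the sum is an increasing function of $i(\sigma)$. It is therefore largest for the nontrivial cosets which meet $G(x)$.
\end{proof}

The next lemma is the key step. Its constant does not depend on how far back in the tree of preimages $x$ lies.

\begin{lem}\label{key}
For each integer $f\ge1$ there is a $k\ge1$ with the following property. Suppose $[F:E]\le f$, and $x\in\P^1(L)$ satisfies $\phi^n(x)\in\P^1(F)$ and $w(\phi^n(x))<1$ for some $n\ge k$. Then $x\notin\P^1(F)$, and $G(x)$ fixes $\phi^k(x)$.
\end{lem}

\begin{proof}
Choose $l$ with $p^l>f^2$, and put $s=d^{-l}$ and $k=\max\{l,j(s/f)\}$. For $0\le j\le n$ write $x_j=\phi^j(x)$ and
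$$m_j=[F(x_j):E]\,w(x_j).$$
This is a positive integer. Conjugation over $E$ preserves residue discs, so $[F(x_j):F(x_{j+1})]\le e_1(x_j)$. By \eqref{w},
$$1\le m_0\le m_1\le\dots\le m_n<f.$$
With $e=e_l(x)$, it follows that
$$[F(x):F(x_l)]=e\,m_0/m_l>e/f>1.$$

The conjugates of $x$ over $F(x_l)$ are among the $e$ solutions of $\phi^l(z)=x_l$ in the residue disc of $x$. Expand $\phi^l$ as in \eqref{series} at any one of these solutions. By \eqref{insep}, we have $v(b_i)+is>1$ for $0<i<p^l$, while $v(b_e)+es\le1$. The Newton polygon shows that at least $p^l$ zeros of the series satisfy $v(z)\ge s$. So the $e$ solutions lie in at most $e/p^l$ balls of the form $\{y\mid\ip y{y_0}\ge s\}$. One of these balls contains more than $p^l/f>m_0$ conjugates of $x$.

We pass from $x$ to a uniformizer $t$ of $F(x)$. Take $a\in\P^1(E)$ in the residue disc of $x$, and write $x-a=g(t)$, where $g\in\mathcal O_F[T]$ has degree less than $[F(x):F]$. The nonzero terms of $g(t)$ have distinct valuations, and
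$$v(g(t))=m_0\,v(t)=w(x)<p^{-l}<1/[F:E].$$
So the first unit coefficient of $g$ is that of $T^{m_0}$. Let $a+b$ be a centre of the ball found above. Then $g(T)-b$ has exactly $m_0$ zeros $z_1,\dots,z_{m_0}$ of positive valuation, and
$$v(g(t')-b)=\sum_iv(t'-z_i)\qquad\text{whenever }v(t')>0.$$
More than $m_0$ conjugates $t'$ of $t$ make the left side at least $s$. Two of them satisfy $v(t'-z_i)\ge s/m_0$ for the same $i$. Hence $t$ has a conjugate $t'\ne t$ with $v(t'-t)\ge s/f$.

Let $\sigma\in G(x)$. By Lemma \ref{nearest},
$$\ip{\sigma x}x=v(g(\sigma t)-g(t))\ge v(\sigma t-t)\ge s/f,$$
and so $\ip{\sigma x_j}{x_j}\ge R'$ for $j\ge k$. Suppose $\sigma x_k\ne x_k$. Since $\sigma x_n=x_n$, there is a $j$ with $k\le j<n$ such that $\sigma$ moves $x_j$ and fixes $x_{j+1}$. By \eqref{merge}, $x_j$ lies in some $D_c$. This contradicts $w(x_j)<1$.
\end{proof}

\begin{prop}\label{drop}
For all $N$ and $r$ there are $k$ and $B$ such that every $x\in\Lambda^N$ with $[E(x):E]>B$ satisfies $[E(x):E(\Phi^k(x))]\ge2^r$.
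\end{prop}

\begin{proof}
Since $[E(x):E(\Phi^k(x))]\le d^{Nk}$, the general case follows by applying the case $r=1$ repeatedly. So let $r=1$, and write $x=(x_1,\dots,x_N)$.

If $w(x_i)=1$, put $n_i=0$. Otherwise let $n_i$ be the largest integer with $w(\phi^{n_i}(x_i))<1$. By \eqref{shallow}, the field $F$ generated over $E$ by the points $\phi^{n_i}(x_i)$ has degree at most $f=(dM(1))^N$. Take $k$ from Lemma \ref{key}, and put $B=fd^{Nk}$.

If $[E(x):E]>B$, then $n_i\ge k$ for at least one $i$. Let $L$ be the Galois closure of $F(x)$ over $F$. The groups $G(x_i)$ with $n_i\ge k$ belong to one chain; let $G^*$ be the smallest of them. It does not fix $x$. By Lemma \ref{key} it fixes $\phi^k(x_i)$ when $n_i\ge k$, and when $n_i<k$ this point is $F$-rational. So $G^*$ fixes $\Phi^k(x)$, and $E(x)\ne E(\Phi^k(x))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ram}]
By Proposition \ref{degree}, there is an $r$ with $\delta_k(V)<2^r$ for all $k$. Take $k$ and $B$ from Proposition \ref{drop}. There is a proper closed subset $Z\subset V$, defined over $K$, such that the fibre of $V\to\Phi^k(V)$ through any $x\notin Z$ has fewer than $2^r$ points. This fibre contains the conjugates of $x$ over $E(\Phi^k(x))$. So $[E(x):E]\le B$ for all $x\in(V\setminus Z)\cap\Lambda^N$. This degree is the ramification index at the place given by our embedding. Applying the bound to the conjugates of $x$ over $K$ gives it at all places above $v$.
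\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $V$ and the $\alpha_i$ are defined over $K$. Each of (a), (b), (c) passes to those projections $V_I$ which are not points. By Lemma \ref{reduction}, it is enough to reach a contradiction when $V$ is a nondegenerate hypersurface and not a preperiodic curve. Take $B$ and $Z$ from Theorem \ref{ram}, and let $x\in\Sigma\setminus Z$.

Suppose $\alpha_i$ is wandering. Let $m_i$ be the least integer such that $\phi^{m_i}(x_i)$ lies in the forward orbit of $\alpha_i$, say $\phi^{m_i}(x_i)=\phi^{n_i}(\alpha_i)$. Then
\begin{equation}\label{height}
\hh(x_i)=d^{\,n_i-m_i}\,\hh(\alpha_i).
\end{equation}
We claim that $\min\{m_i,n_i\}$ is bounded independently of $x$.

Fix $k$ with $p^k>M(1/B)$, and let $\kappa$ be the constant of Proposition \ref{top}. Suppose $m_i\ge\kappa+k$ and $n_i$ is large, and put $z=\phi^{m_i-\kappa}(x_i)$. By that proposition and the minimality of $m_i$, the fibre $\phi^{-k}(z)$ consists of $d^k$ distinct points, all conjugate over $K$ to an iterate of $x_i$. Each of them therefore has degree at most $B$ over $E$, and so has $w\ge1/B$. A residue disc which meets the fibre contains at least $p^k$ of its points, and any two such points $y,y'$ satisfy $\ip y{y'}\ge1/B$. This contradicts Lemma \ref{few} and proves the claim.

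Choose a sequence in $\Sigma\setminus Z$ of which every subsequence is Zariski dense in $V$. No coordinate takes the same value infinitely often. By the claim and \eqref{height}, we may pass to a subsequence along which each coordinate is of one of two types:
\begin{enumerate}
\item[(i)] $\hh(x_i)\to0$, which includes the case that $\alpha_i$ is preperiodic;
\item[(ii)] $\alpha_i$ is wandering, $m_i$ is constant, and $n_i\to\infty$.
\end{enumerate}
By Theorem \ref{gny}, some coordinate has type (ii). Its height is unbounded, which settles case (c).

Pass to a further subsequence and renumber, so that $\hh(x_1)\ge\hh(x_2)\ge\dots\ge\hh(x_N)$. Outside a proper closed subset of $V$, the equation of $V$ exhibits $x_1$ as a root of a nonzero polynomial whose coefficients are polynomials in the other coordinates. Hence $\hh(x_1)=O(\hh(x_2)+1)$. So $x_1$ and $x_2$ both have type (ii), and by \eqref{height} we may assume that $n_1-n_2$ is constant. There are then fixed $a,b\ge0$ with
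$$(\phi^a(x_1),\phi^b(x_2))=(\phi^n(\alpha_1),\phi^n(\alpha_2)),\qquad n=\max\{n_1,n_2\}.$$

In case (b), $V$ lies in the hypersurface $\phi^a(x_1)=\phi^b(x_2)$. So $N=2$ and $(\phi^a,\phi^b)(V)$ is the diagonal. In case (a) we have $N=2$, and $(\phi^a,\phi^b)(V)$ is periodic by Proposition \ref{forward}. The map $(\phi^a,\phi^b)$ is finite and commutes with $\Phi$, so in both cases $V$ is a preperiodic curve. This is the desired contradiction.
\end{proof}

\begin{cor}\label{curves}
Let $\phi$ be as in Theorem \ref{main} and let $\alpha$ be wandering. A nondegenerate curve $C$ with infinitely many points in $\G(\alpha)^2$ is a component of a curve $\phi^a(x)=\phi^b(y)$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, $C$ is preperiodic. A point of $C\cap\G(\alpha)^2$ lies on some curve $\phi^a(x)=\phi^b(y)$, and so does its infinite forward orbit. One of the finitely many curves $\Phi^j(C)$ contains infinitely many points of that orbit. Hence $\phi^{a+j}(x)=\phi^{b+j}(y)$ on $C$.
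\end{proof}

\begin{prop}\label{proportion}
For each $d\ge2$, the rational maps of degree $d$ over $\Q$ which satisfy the hypotheses of Theorem \ref{main} have positive lower density, when maps are ordered by the height of their coefficients.
\end{prop}

\begin{proof}
Let $p$ be a prime dividing $d$. The map $(z^d+p)/(pz^d+1)$ reduces to $z^d$ modulo $p$. It sends $[0,\infty]$ injectively into $(0,\infty)$, so its critical points $0$ and $\infty$ are wandering. It follows that the complex maps of degree $d$ with a preperiodic critical point lie in a countable union of proper subvarieties.

Every map close to $z^d+3$ has an attracting fixed point whose basin contains all the critical points. Choose a real map of this kind with no preperiodic critical point. Its fixed point is then not critical, and each critical orbit enters a punctured neighbourhood of the fixed point on which the map is an injective contraction. This persists under perturbation. So there is a nonempty open set of real maps with no preperiodic critical point.

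A positive proportion of primitive integer coefficient vectors lie in the cone over this open set and are congruent modulo $p$ to the coefficient vector of $z^d$.
\end{proof}

\section{Faltings' Theorem and the Galois orbits of $\phi^{-k}(\phi^n(\alpha))$}\label{galois}

This section uses only that $\phi$ has no preperiodic critical point. Let $P$ be the union of the forward orbits of the critical points, including the critical points themselves. Then $\hh$ has a positive lower bound on $P$, and every iterate of $\phi$ is unramified above the complement of $P$. By a \emph{chain} we mean a sequence $t_0,t_1,\dots$ with $t_0$ transcendental over $K$ and $\phi(t_{j+1})=t_j$.

Faltings' Theorem \cite{Fal} says that a curve with infinitely many $K$-rational points has genus at most $1$. We apply it to all pullbacks of a cover by iterates of $\phi$, as in Cahn--Jones--Spear \cite{CJS} and Pakovich \cite{Pak}. Our hypothesis on the critical points makes the argument short.

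\begin{lem}\label{faltings}
Let $(t_j)$ be a chain and let $s$ be algebraic over $K(t_0)$. Suppose that for every $j$ the smooth projective curve $Y_j$ with function field $K(s,t_j)$ has infinitely many $K$-rational points. Then $s\in K(t_j)$ for large $j$.
\end{lem}

\begin{proof}
Each $Y_j$ is geometrically irreducible of genus at most $1$. For large $j$ the degree $\delta$ of $t_j:Y_j\to\P^1$ is constant, and $Y_{j+i}$ is the normalized pullback of $Y_j$ by $\phi^i$. The branch loci $\Delta_j$ then satisfy $\phi^i(\Delta_{j+i})\subset\Delta_j$, and $|\Delta_j|\le2\delta$ by the Riemann--Hurwitz formula.

If $u\in\Delta_j\setminus P$, then $\Delta_{j+i}$ contains the $d^i$ points of $\phi^{-i}(u)$, which is impossible for large $i$. So $\Delta_j\subset P$ for all large $j$. On the other hand, the heights of the points of $\Delta_{j+i}$ are $O(d^{-i})$. Hence $\Delta_{j+i}$ is empty for large $i$, and $\delta=1$.
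\end{proof}

\begin{lem}\label{nosplit}
There is a $\kappa\ge1$ with the following property. If $(t_j)$ and $(z_j)$ are chains with $z_0=t_0$ and $z_1\ne t_1$, then $z_{i+1}$ has degree $d$ over $\Kb(z_i,t_0,t_1,\dots)$ for every $i\ge\kappa$.
\end{lem}

\begin{proof}
Two infinite forward orbits merge at most once. So only finitely many points of $P$ are critical or have the same image as another point of $P$. Choose $\kappa$ so that $\phi^{i-1}(b)$ is not one of these points whenever $i\ge\kappa$ and $b$ is a critical value.

Let $i\ge\kappa$ and $j\ge1$, and consider a place of $\Kb(z_i,t_j)$ at which $z_i$ takes a critical value $b$. There $z_1$ takes the value $\phi^{i-1}(b)$, which is a simple solution of $\phi(z)=\phi^i(b)$. So $t_1$ takes the value of a different solution, and this lies outside $P$. The values of $t_1,\dots,t_j$ are thus not critical, and $\Kb(t_j)/\Kb(t_0)$ is unramified at this place. Hence $\Kb(z_i,t_j)/\Kb(z_i)$ is unramified above every critical value.

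The splitting field of $\phi(z)=z_i$ over $\Kb(z_i)$ is ramified only above critical values. Its intersection with $\Kb(z_i,t_j)$ is therefore everywhere unramified, and so equals $\Kb(z_i)$. Thus the equation $\phi(z)=z_i$ stays irreducible over $\Kb(z_i,t_j)$.
\end{proof}

\begin{prop}\label{top}
Let $\kappa$ be as in Lemma \ref{nosplit}, let $\alpha\in\P^1(K)$ be wandering, and let $k\ge0$. The following holds for all large $n$. If $\phi^\kappa(z)=\phi^n(\alpha)$ and $\phi^{\kappa-1}(z)\ne\phi^{n-1}(\alpha)$, then $\phi^{-k}(z)$ consists of $d^k$ points which are all conjugate over $K$.
\end{prop}

\begin{proof}
Let $(t_j)$ be a chain, and let $\Omega$ be the splitting field of $\phi^{\kappa+k}(z)=t_0$ over $K(t_0)$. As permutation groups of the solutions, the groups $\Gal(\Omega(t_j)/K(t_j))$ decrease with $j$. So they equal a fixed group $\Gamma$ for $j\ge j_0$.

For large $n$, the point $\phi^n(\alpha)$ is not a critical value of $\phi^{\kappa+k}$. Extend the specialization $t_n\mapsto\alpha$ to a place of $\Omega(t_n)$. It sends $t_j$ to $\phi^{n-j}(\alpha)$ and the solutions bijectively to $\phi^{-\kappa-k}(\phi^n(\alpha))$. Under this bijection, $\Gal(\Kb/K)$ acts through the decomposition group $H_n\subset\Gamma$. For $j_0\le j\le n$, the curve with function field $\Omega(t_j)^{H_n}$ has a $K$-rational point above $\phi^{n-j}(\alpha)$.

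Suppose $H_n=H$ for infinitely many $n$, and let $s$ generate $\Omega(t_{j_0})^H$ over $K(t_{j_0})$. For $j\ge j_0$, the field $K(s,t_j)=\Omega(t_j)^H$ has degree $[\Gamma:H]$ over $K(t_j)$, and its curve has infinitely many $K$-rational points. By Lemma \ref{faltings}, $H=\Gamma$. So $H_n=\Gamma$ for all large $n$.

The point $z$ is the specialization of the term $z_\kappa$ of a chain with $z_0=t_0$ and $z_1\ne t_1$. By Lemma \ref{nosplit}, the $d^k$ points of $\phi^{-k}(z_\kappa)$ lie in one orbit of $\Gamma$.
\end{proof}

The same two lemmas give the case of the dynamical Mordell--Lang conjecture which was used for Theorem \ref{main}(a). We include the proof for completeness; compare \cite{Pak,Zha,Orb}.

\begin{prop}\label{forward}
Let $\alpha_1,\alpha_2\in\P^1(K)$ be wandering. If a nondegenerate curve $C$ contains $\Phi^n(\alpha_1,\alpha_2)$ for infinitely many $n$, then $C$ is periodic.
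\end{prop}

\begin{proof}
Starting from $C_0=C$, choose components $C_{j+1}$ of $\Phi^{-1}(C_j)$ which contain infinitely many points of the orbit. They are defined over $K$. Choose generic points $(s_j,t_j)$ of the $C_j$ so that $(s_j)$ and $(t_j)$ are chains. Since $K(s_i,t_j)\subset K(C_j)$ for $j\ge i$, Lemma \ref{faltings} shows that each $s_i$ lies in some $K(t_j)$. In the same way $t_0\in K(s_a)$ for some $a$.

Let $i\ge a$ and $S=\Kb(s_i)$, and let $r$ be the largest index with $t_r\in S$. Then $d^r\le[S:\Kb(t_0)]=O(d^i)$. Take an automorphism $\tau$ over $S$ which moves $t_{r+1}$, and take $j\ge r+\kappa$ with $S\subset\Kb(t_j)$. Apply Lemma \ref{nosplit} to the chains $(t_{r+l})_{l\ge0}$ and $(\tau t_{r+l})_{l\ge0}$. It shows that $\tau t_j$ has degree $d^{\,j-r-\kappa}$ over $S(\tau t_{r+\kappa})$. So $t_j$ has the same degree over $S(t_{r+\kappa})$ as over $\Kb(t_{r+\kappa})$, and therefore $S\subset\Kb(t_{r+\kappa})$. Since $r\le i+O(1)$, the degree of $s_i$ over $\Kb(t_i)$ is bounded. By symmetry, the curves $C_i$ have bounded bidegree.

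There is a constant $c$ with $\hh(y)\le c(\hh(x)+1)$ for all $(x,y)\in C$. Applying $\Phi^i$ and dividing by $d^i$ gives the same inequality on $C_i$. So each $C_i$ has infinitely many points whose height is below a bound independent of $i$. Its equation is determined linearly by a bounded number of these points, and hence has bounded height. By Northcott's Theorem, $C_i=C_{i'}$ for some $i<i'$. Thus $C_i$ is periodic, and so is $C=\Phi^i(C_i)$.
\end{proof}

\end{document}
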